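\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,natbib}

\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Robust Voting without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper characterizes robust voting rules for nonconvex sets of probability distributions of preferences. A rule is $P$-robust if, whichever distribution in $P$ is true, some individual obtains his or her preferred outcome with probability above one-half. Nakada, Nitzan, and Ui (2025) give a weighted-average characterization when $P$ is closed and convex. We show that convexity can be replaced by the condition that $P$ realizes every feasible system of pairwise marginals, however it restricts higher-order dependence. For every such $P$, the $P$-robust rules are the weighted majority rules without ties. We also replace one-half with an arbitrary threshold and find the exact order of marginals that the characterization requires: two for thresholds of at least one-half, and three for all lower thresholds. If ties are allowed, weighted majority rules are already characterized by robustness under an explicit family with $n+1$ parameters, where $n$ is the number of individuals.
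\end{abstract}

\section{Introduction}

Suppose that a committee must adopt a rule for future yes-or-no decisions before its members know what they will want. Each member judges a rule by responsiveness, the probability of being on the winning side \citep{rae1969}. A social planner does not know the distribution of preferences and entertains a set $P$ of candidates. \citet{nnu2025} call a rule $P$-robust if every candidate gives some member responsiveness above one-half. For closed convex $P$, they prove that this holds if and only if a single weighted average of responsiveness exceeds one-half throughout $P$. When $P$ consists of all distributions, the condition singles out weighted majority rules (WMRs) without ties.

Now suppose that the planner takes $P$ from a statistical model of voters. Such models are rarely convex. Independent votes, Ising models, and maximum-entropy estimates all contain or approximate every degenerate distribution, so the closed convex hull of each is the whole simplex. Passing to the hull can change the answer. For example, the majority of three district majorities is robust under independence, although it is not a WMR. It is therefore natural to ask whether the case for WMRs depends on distributions with intricate dependence among many voters, which the planner may be willing to rule out.

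Our main result shows that it does not. Call $P$ \emph{$k$-rich} if every distribution has the same marginals on groups of at most $k$ individuals as some member of $P$. A $2$-rich set may contain just one distribution for each feasible system of pairwise marginals, and this distribution may be selected arbitrarily, even with a particular rule in mind. Nevertheless, for every $2$-rich $P$, a rule is $P$-robust if and only if it is a WMR without ties. More generally, the weighted-average characterization holds whenever $P$ is obtained by mixing finitely many sets, each of which is either closed and convex or $2$-rich on its own domain of profiles. The theorem of \citet{nnu2025} is the case in which all these sets are convex.

The result covers every threshold $\alpha\in(0,1)$ in place of one-half. Marginals of order two suffice if $\alpha\geq1/2$, and marginals of order three suffice if $\alpha<1/2$, regardless of the number of individuals. For no $\alpha$ can the order be lowered. In addition, the characterization of WMRs that allows ties breaks down if even one pair of individuals is left out.

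Sections \ref{sec:rules} and \ref{sec:uncertainty} set up the model. Section \ref{sec:main} states and proves the characterizations. Section \ref{sec:versus} contrasts independent preferences with a family that has only one more parameter. Section \ref{sec:discussion} treats two refinements for neutral rules, and Section \ref{sec:conclusion} concludes. The counterexamples are in the appendix.

\subsection{Related literature}

The evaluation of voting rules by responsiveness goes back to \citet{rae1969} and \citet{taylor1969}. For a known distribution, \citet{fleurbaey2008} shows that WMRs maximize weighted sums of responsiveness. The work closest to ours is \citet{nnu2025}, from which we take the model, the robustness criteria, and the duality argument for convex sets. Subsequently, \citet{ny2026} study a different notion of robustness, which leads to quantile rules.

A second strand certifies by linear programming duality that a rule is not weighted; see \citet{tz1992} and \citet{gs2009}. In particular, \citet[Theorem 1.2(b)]{hkm2006} show that if a monotone neutral rule is not a WMR, then there is a distribution under which an alternative always loses although each individual favors it with probability above one-half. In these results the certificate is not required to belong to a prescribed statistical model. We show that one can be found in every $2$-rich set.

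Our approach is to find a certificate that is the only distribution with its marginals. \citet{kahle2008} shows that a distribution with fewer than $2^k$ atoms is determined by its marginals of order $k$, and that this bound is sharp. Since Carath\'eodory's theorem supplies certificates with at most $n+1$ atoms, his result yields a characterization with order $\lceil\log_2(n+2)\rceil$. At order two, it covers only three atoms. The sufficient condition of \citet{lp1996}, used by \citet{kt2019}, recovers from second moments up to $O(\sqrt n)$ sign vectors in suitably general position. We do not recover a given certificate. Instead, we show that some certificate lies on a simplicial face of the cut polytope. The proof uses lifting by quadratic forms, a device familiar from nearest-point and farthest-point Delaunay subdivisions \citep{es1986}. The simpler argument for order three is in the spirit of uniqueness theorems for three-way arrays \citep{kruskal1977}.

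\section{Voting rules}\label{sec:rules}

Let $N=\{1,\ldots,n\}$ be the set of individuals and $\X=\{-1,1\}^n$ the set of profiles, where $x_i$ is the alternative that $i$ prefers and votes for. A voting rule is a mapping $\phi:\X\to\{-1,1\}$. It is \emph{neutral} if $\phi(-x)=-\phi(x)$ for all $x$, and \emph{monotone} if it is nondecreasing in each vote.

For a finite set $S$, let $\Delta(S)$ be the set of probability distributions on $S$. A rule $\phi$ is a \emph{WMR} if there exists $w\in\Delta(N)$ such that
\begin{equation}\label{eq:wmr}
\phi(x)\,(w\cdot x)\geq0\quad\text{for all }x\in\X.
\end{equation}
It is a WMR \emph{without ties} if $w$ can be chosen to make all these inequalities strict. Thus weights are always nonnegative, and ties may be broken arbitrarily.

We write $\co(S)$ for the convex hull of a set of vectors and $\cone(S)$ for the set of its nonnegative linear combinations. The notation $b\ll0$ means that all coordinates of $b$ are negative.

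\section{Voting under uncertainty}\label{sec:uncertainty}

Under $p\in\Delta(\X)$, the responsiveness of $i$ is $r_i(\phi,p)=p(\{x:\phi(x)=x_i\})$. When $\phi$ is fixed, we write
\[
v(p)=E_p[\phi(x)x]\in\R^n,\qquad\text{so that}\qquad r_i(\phi,p)=\frac{1+v_i(p)}2.
\]

\begin{definition}
Let $P\subseteq\Delta(\X)$ and $\alpha\in(0,1)$. A rule $\phi$ is \emph{$(P,\alpha)$-robust} if $\max_ir_i(\phi,p)>\alpha$ for all $p\in P$. It is \emph{weakly $(P,\alpha)$-robust} if $\max_ir_i(\phi,p)\geq\alpha$ for all $p\in P$. When $\alpha=1/2$, we say \emph{$P$-robust} and \emph{weakly $P$-robust}, as in \citet{nnu2025}.
\end{definition}

Two distributions have the same \emph{$k$-marginals} if they induce the same distribution of $(x_i)_{i\in S}$ whenever $|S|\leq k$. Equivalently, they give the same expectation to every polynomial of degree at most $k$.

\begin{definition}
Let $D\subseteq\X$ be nonempty. A set $P\subseteq\Delta(D)$ is \emph{$k$-rich on $D$} if every $q\in\Delta(D)$ has the same $k$-marginals as some $p\in P$. When $D=\X$, we say that $P$ is \emph{$k$-rich}.
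\end{definition}

For $k\geq1$, a $k$-rich set contains all degenerate distributions, because these are determined by their means. Hence no $k$-rich set other than $\Delta(\X)$ is convex.

\begin{example}\label{ex:independent}
The set $P^{\rm ind}$ of distributions under which the votes are independent is $1$-rich.
\end{example}

\begin{example}\label{ex:entropy}
A planner knows nothing about the means and correlations of the votes, but believes that the true distribution has maximum entropy given its means and correlations. The resulting set is $2$-rich. It has $n(n+1)/2$ parameters, whereas $\Delta(\X)$ has $2^n-1$. Minimum entropy, or any other selection, also gives a $2$-rich set.
\end{example}

To treat rich sets and convex sets together, suppose that issues fall into $m$ categories with unknown frequencies, and that the planner has a set of distributions $P_j$ for category $j$.

\begin{definition}
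A set $P\subseteq\Delta(\X)$ is \emph{$k$-regular} if
\begin{equation}\label{eq:regular}
P=\Big\{\sum_{j\in M}\lambda_jp_j:\lambda\in\Delta(M),\ p_j\in P_j\text{ for all }j\in M\Big\},
\end{equation}
where $M=\{1,\ldots,m\}$ and each $P_j\subseteq\Delta(\X)$ is either a nonempty closed convex set or $k$-rich on some $D_j\subseteq\X$.
\end{definition}

Taking $m=1$ shows that nonempty closed convex sets and $k$-rich sets are $k$-regular.

\section{Main results}\label{sec:main}

\subsection{Characterizations}

The order of marginals that we need depends on the threshold only through
\[
k(\alpha)=\begin{cases}2&\text{if }1/2\leq\alpha<1,\\3&\text{if }0<\alpha<1/2.\end{cases}
\]

\begin{proposition}\label{prop:main}
Let $\alpha\in(0,1)$, and let $P$ be $k(\alpha)$-regular.
\begin{enumerate}[\rm(1)]
\item A rule $\phi$ is $(P,\alpha)$-robust if and only if some $w\in\Delta(N)$ satisfies
\begin{equation}\label{eq:strict}
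\sum_{i\in N}w_ir_i(\phi,p)>\alpha\quad\text{for all }p\in P.
\end{equation}
In particular, for every $2$-rich $P$, the $P$-robust rules are exactly the WMRs without ties.
\item A rule $\phi$ is weakly $(P,\alpha)$-robust if and only if some $w\in\Delta(N)$ satisfies
\begin{equation}\label{eq:weak}
\sum_{i\in N}w_ir_i(\phi,p)\geq\alpha\quad\text{for all }p\in P.
\end{equation}
In particular, for every $2$-rich $P$, the weakly $P$-robust rules are exactly the WMRs.
\end{enumerate}
\end{proposition}

\begin{remark}
Proposition 1 of \citet{nnu2025} is the case in which $\alpha=1/2$ and each $P_j$ is a singleton. The extension in their Appendix B is the case in which $\alpha=1/2$ and there is a single closed convex $P_j$. Proposition \ref{prop:main} does not require $P$ to be convex, closed, or connected.
\end{remark}

The next result, proved in Appendix \ref{app:sharp}, shows that $k(\alpha)$ is the smallest order that works for all $n$, and that Part (2) uses every pair of individuals.

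\begin{proposition}\label{prop:sharp}
\begin{enumerate}[\rm(1)]
\item For every $\alpha\in(0,1)$, there exist $n$, a $(k(\alpha)-1)$-rich set $P$, and a $(P,\alpha)$-robust rule for which no $w\in\Delta(N)$ satisfies \eqref{eq:weak}. Thus both parts of Proposition \ref{prop:main} fail at order $k(\alpha)-1$.
\item For every $n\geq3$, there exist a set $P$ and a weakly $P$-robust rule that is not a WMR, such that every $q\in\Delta(\X)$ agrees with some $p\in P$ in its marginals on both $N\setminus\{1\}$ and $N\setminus\{2\}$.
\end{enumerate}
\end{proposition}

For a family $\mathcal H$ of subsets of $N$, call $P$ \emph{$\mathcal H$-rich} if every $q\in\Delta(\X)$ agrees with some $p\in P$ in its marginals on all members of $\mathcal H$. Part (2) of each proposition together gives the following classification.

\begin{corollary}
Let $n\geq3$. The weakly $P$-robust rules are exactly the WMRs for every $\mathcal H$-rich $P$ if and only if each pair of individuals is contained in a member of $\mathcal H$.
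\end{corollary}

\subsection{Proof of the characterizations}\label{sec:proof}

The idea is easiest to describe for $\alpha=1/2$ and $2$-rich $P$. If no suitable weights exist, duality gives a distribution $q$ under which $\phi$ violates the criterion, but $q$ need not lie in $P$. We construct $p$ such that $v(p)$ is a positive multiple of $v(q)$ and no other distribution has the same $2$-marginals as $p$. Every $2$-rich set must contain this $p$. The construction is given by Lemmas \ref{lem:slab} and \ref{lem:ray}, with Lemma \ref{lem:zero} covering the case of exact cancellation.

In these three lemmas, $Y$ is a subset of $\{-1,1\}^d$ that contains no pair of opposite vectors. Any two or three distinct elements of $Y$ are linearly independent. Indeed, distinct $y',y''\in Y$ agree in one coordinate and disagree in another. So if $ay'+by''\in Y$, then $|a+b|=|a-b|=1$, which forces $ab=0$ and $ay'+by''\in\{y',y''\}$.

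Call $F\subseteq Y$ a \emph{face} if there is a quadratic form $Q_F$ on $\R^d$ that is zero on $F$ and positive on $Y\setminus F$. The set $Y$ is itself a face. A face is \emph{simplicial} if every real function on it is the restriction of a quadratic form. We use two facts.
\begin{itemize}
\item[(F1)] If $F$ is a face and a quadratic form $Q$ is nonnegative on $F$, then $\{y\in F:Q(y)=0\}$ is a face. To see this, take $Q+tQ_F$ with $t$ large.
\item[(F2)] If $\mu$ is a distribution on a simplicial face $F$, then no other distribution on $Y$ has the same second moments $E_\mu[yy^\top]$. Indeed, a distribution with these moments gives $Q_F$ expectation zero, so it is supported on $F$. It then agrees with $\mu$ on every function on $F$.
\end{itemize}

\begin{lemma}\label{lem:slab}
Let $b\in\cone(Y)$ with $b\neq0$. There exists $u\in\R^d$ such that
\[
b\in\cone(\{y\in Y:u\cdot y=1\})
\]
and each $y\in Y$ satisfies either $u\cdot y\geq1$ or $u\cdot y<-1$. If $0\notin\co(Y)$, then $u$ can be chosen so that $u\cdot y\geq1$ for all $y\in Y$.
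\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, $b$ lies in the cone of a linearly independent subset of $Y$. Enlarge this subset to a maximal $A\subseteq Y$ with $0\notin\co(A)$. Note that $A=Y$ if $0\notin\co(Y)$. Consider the dual linear programs
\[
\max\Big\{\sum_{z\in A}\lambda_z:\lambda\geq0,\ \sum_{z\in A}\lambda_zz=b\Big\}
\quad\text{and}\quad
\min\{u\cdot b:u\cdot z\geq1\text{ for all }z\in A\}.
\]
The first is feasible by construction, and the second by separation of $0$ from $\co(A)$. Let $\lambda$ and $u$ be optimal. By complementary slackness, $u\cdot z=1$ whenever $\lambda_z>0$.

It remains to consider $y\in Y\setminus A$. By maximality, $0\in\co(A\cup\{y\})$, so $-y=\sum_{z\in A}\beta_zz$ for some nonzero $\beta\geq0$. Since $-y\notin Y$, we have $-y\cdot z<d$ for all $z\in A$. Thus
\[
d=y\cdot y=\sum_{z\in A}\beta_z(-y\cdot z)<d\sum_{z\in A}\beta_z,
\]
and $u\cdot y\leq-\sum_z\beta_z<-1$.
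\end{proof}

\begin{lemma}\label{lem:ray}
Let $b$ and $u$ be as in Lemma \ref{lem:slab}. There is a linearly independent simplicial face $F\subseteq\{y\in Y:u\cdot y=1\}$ with $b\in\cone(F)$.
\end{lemma}

\begin{proof}
The set $\{y\in Y:u\cdot y=1\}$ is a face, as the form $(u\cdot y)^2-\|y\|^2/d$ shows. Let $F$ be minimal among the faces contained in it whose cone contains $b$.

Fix a quadratic form $Q$, and minimize $\sum_{y\in F}\lambda_yQ(y)$ subject to $\lambda\geq0$ and $\sum_{y\in F}\lambda_yy=b$. The feasible set is nonempty, and it is bounded because $\sum_y\lambda_y=u\cdot b$. By duality, there is $c\in\R^d$ such that $c\cdot y\leq Q(y)$ on $F$, with equality on the support of an optimal $\lambda$. The form $Q(y)-(c\cdot y)(u\cdot y)$ is therefore nonnegative on $F$. By (F1), its zero set in $F$ is a face whose cone contains $b$. By minimality, $Q(y)=c\cdot y$ on all of $F$.

It follows that the restrictions of linear forms to $F$ are closed under multiplication. They include the constants and separate the points of the finite set $F$, so they are all the functions on $F$. Hence $F$ is linearly independent. It is simplicial because $c\cdot y=(c\cdot y)(u\cdot y)$ on $F$ for every $c$.
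\end{proof}

\begin{lemma}\label{lem:zero}
If $0\in\co(Y)$, then $0\in\co(F)$ for some simplicial face $F$.
\end{lemma}

\begin{proof}
Let $F$ be a minimal face with $0\in\co(F)$. We show in three steps that $F$ is simplicial.

\emph{Step 1: rescaling.} Let $A$ be a maximal subset of $F$ with $0\notin\co(A)$. Both $A$ and $F\setminus A$ are nonempty. Choose $u$ with $u\cdot y>0$ on $A$. For $y\in F\setminus A$, maximality gives $-y\in\cone(A)$, so $u\cdot y<0$. Let $Z_+$ and $Z_-$ be the images of $A$ and $F\setminus A$ under $y\mapsto y/(u\cdot y)$, and let $Z=Z_+\cup Z_-$. This map is injective on $F$, the set $Z$ lies in the hyperplane $u\cdot z=1$, and $Z_-\subseteq\co(Z_+)$.

Let $\mathcal L$ and $\mathcal Q$ be the spaces of functions on $Z$ given by linear forms and by quadratic forms, respectively. Multiplication by $u\cdot z$ shows that $\mathcal L\subseteq\mathcal Q$. Rescaling a vector multiplies the values of all quadratic forms at that vector by the same positive number. Hence it suffices to prove that $\mathcal Q=\R^Z$.

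\emph{Step 2: $\dim(\mathcal Q/\mathcal L)=1$.} For $f\in\mathcal Q$ and $z\in Z_-$, define
\[
\check f(z)=\min\Big\{\sum_{z'\in Z_+}\lambda_{z'}f(z'):\lambda\geq0,\ \sum_{z'\in Z_+}\lambda_{z'}z'=z\Big\},
\qquad g(f)=\max_{z\in Z_-}\big(\check f(z)-f(z)\big).
\]
Each feasible set is a nonempty polytope of probability vectors that does not depend on $f$. Thus $g$ is continuous. It is unchanged by adding an element of $\mathcal L$, so it defines a continuous function on $\mathcal Q/\mathcal L$. Since $Z_+$ and $Z_-$ are disjoint, strict convexity of $\|\cdot\|^2$ gives
\begin{equation}\label{eq:signs}
g(\|\cdot\|^2)>0>g(-\|\cdot\|^2).
\end{equation}

Suppose that $g(f)=0$. Let $z^*$ attain the maximum, and let $\lambda$ attain $\check f(z^*)$. By duality, there is $\ell\in\mathcal L$ such that $\ell\leq f$ on $Z_+$, with equality on the support of $\lambda$, and $\ell(z^*)=\check f(z^*)=f(z^*)$. For every $z\in Z_-$, we have $\ell(z)\leq\check f(z)\leq f(z)$. So $f-\ell\in\mathcal Q$ is nonnegative on $Z$, and by (F1) its zeros correspond to a face $F'\subseteq F$. Because $z^*$ is a negative multiple of an element of $F'$, the relation $\sum_{z'}\lambda_{z'}z'-z^*=0$ shows that $0\in\co(F')$. By minimality, $F'=F$, that is, $f=\ell$.

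Thus $g$ vanishes only at the origin of $\mathcal Q/\mathcal L$. By \eqref{eq:signs}, the complement of the origin is nonempty and disconnected. This is possible only in dimension one.

\emph{Step 3: counting.} Let $s=\dim\mathcal L$. Choose a basis $B\subseteq Z$ of $\spn(Z)$, with coordinate functions $\ell_1,\ldots,\ell_s$. By Step 2, the functions in $\mathcal Q$ that vanish on $B$ form a line, and this line contains $\ell_i\ell_j$ for all $i\neq j$.

Let $z,z'\in Z\setminus B$. Each has at least three nonzero coordinates, because any two or three elements of $Z$ are linearly independent. Hence there is $\kappa\neq0$ with
\[
\ell_i(z')\ell_j(z')=\kappa\,\ell_i(z)\ell_j(z)\quad\text{for all }i\neq j.
\]
So $z$ and $z'$ have the same set $I$ of nonzero coordinates, and the ratios $t_i=\ell_i(z')/\ell_i(z)$ satisfy $t_it_j=\kappa$ for distinct $i,j\in I$. As $|I|\geq3$, all the ratios are equal. Since $u\cdot z=u\cdot z'=1$, we get $z=z'$. Therefore $|Z|\leq s+1=\dim\mathcal Q$, and $\mathcal Q=\R^Z$.
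\end{proof}

For thresholds below one-half, we use the following observation instead.

\begin{lemma}\label{lem:three}
If the support of $p\in\Delta(\X)$ is linearly independent, then no other distribution has the same $3$-marginals as $p$.
\end{lemma}

\begin{proof}
Let $S$ be the support, and let $p'$ have the same $3$-marginals as $p$. For $i\in N$ and $\sigma\in\{-1,1\}$, put $S_{i,\sigma}=\{x\in S:x_i=\sigma\}$. The function
\[
(1+\sigma x_i)\dist(x,\spn(S_{i,\sigma}))^2
\]
is a polynomial of degree at most three, is nonnegative on $\X$, and vanishes on $S$. So it also vanishes on the support of $p'$. Every $x$ in that support therefore belongs to
\[
\bigcap_{i\in N}\spn(S_{i,x_i})=\spn\Big(\bigcap_{i\in N}S_{i,x_i}\Big)=\spn(S\cap\{x\}),
\]
where the first equality uses linear independence. Since $x\neq0$, we have $x\in S$. Finally, $E_{p'}[x]=E_p[x]$ and linear independence give $p'=p$.
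\end{proof}

We now translate these lemmas into statements about responsiveness.

\begin{lemma}\label{lem:replace}
Fix a rule $\phi$, a nonempty $D\subseteq\X$, and $q\in\Delta(D)$.
\begin{enumerate}[\rm(i)]
\item If $R$ is $2$-rich on $D$, then $v(q)=t\,v(p)$ for some $p\in R$ and $t>0$. Moreover, we can take $t\geq1$ unless $v(p^0)=0$ for some $p^0\in R$.
\item If $R$ is $3$-rich on $D$, then $v(q)=t\,v(p)$ for some $p\in R$ and $t\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $y(x)=\phi(x)(1,x)\in\{-1,1\}^{n+1}$ and $Y=\{y(x):x\in D\}$. The map $x\mapsto y(x)$ is injective and $Y$ has no opposite pair. We identify $\Delta(D)$ with $\Delta(Y)$. The last $n$ coordinates of $E_p[y]$ form $v(p)$. Also $y(x)y(x)^\top=(1,x)(1,x)^\top$, so the second moments of $y$ depend only on the $2$-marginals of $x$. By (F2), $R$ contains every distribution on a simplicial face of $Y$.

If $0\in\co(Y)$, then Lemma \ref{lem:zero} gives $p^0\in R$ with $v(p^0)=0$. Let $b=E_q[y]$. If $b=0$, take $p=p^0$ and $t=1$. If $b\neq0$, Lemma \ref{lem:ray} gives a distribution $p$ on a simplicial face such that $b=tE_p[y]$, where $t=u\cdot b>0$. When $0\notin\co(Y)$, we have $u\cdot y\geq1$ on $Y$, and hence $t=E_q[u\cdot y]\geq1$.

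(ii) If $v(q)=0$, take $t=0$ and any $p\in R$. Otherwise, minimize $\sum_{x\in D}\lambda_x$ subject to $\lambda\geq0$ and $\sum_{x\in D}\lambda_x\phi(x)x=v(q)$. Since $q$ is feasible, the optimal value $t$ lies in $(0,1]$. A basic optimal solution $\lambda$ has linearly independent support, so $p=\lambda/t$ belongs to $R$ by Lemma \ref{lem:three}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The ``if'' parts hold because a maximum is at least a weighted average. For the ``only if'' parts, write $P$ as in \eqref{eq:regular}. Let $C_j=P_j$ if $P_j$ is closed and convex, and let $C_j=\Delta(D_j)$ otherwise. Replacing each $P_j$ with $C_j$ in \eqref{eq:regular} gives a compact convex set $C\supseteq P$. By the minimax theorem, there exist $q\in C$, $w\in\Delta(N)$, and $V\in\R$ such that
\[
\max_{i\in N}r_i(\phi,q)=V\leq\sum_{i\in N}w_ir_i(\phi,q')\quad\text{for all }q'\in C.
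\]
Thus \eqref{eq:strict} holds if $V>\alpha$, and \eqref{eq:weak} holds if $V\geq\alpha$. It remains to show that if $V\leq\alpha$, then some $p\in P$ satisfies $\max_ir_i(\phi,p)\leq\alpha$, with strict inequality if $V<\alpha$.

Write $q=\sum_j\lambda_jq_j$ with $q_j\in C_j$. We choose $p_j\in P_j$ and $t_j\geq0$ with $v(q_j)=t_jv(p_j)$. If $P_j$ is closed and convex, we take $p_j=q_j$ and $t_j=1$. Otherwise we use Lemma \ref{lem:replace} as specified below. Provided that $t=\sum_j\lambda_jt_j$ is positive,
\[
p=\sum_{j\in M}\frac{\lambda_jt_j}{t}\,p_j\in P\qquad\text{and}\qquad\max_{i\in N}v_i(p)=\frac{2V-1}{t}.
\]

If $\alpha=1/2$, use Lemma \ref{lem:replace}(i). Then $t>0$, and $\max_iv_i(p)$ has the sign of $2V-1$.

If $\alpha>1/2$, we are done if some $p^0\in P$ has $v(p^0)=0$. Otherwise, since $P_j\subseteq P$, Lemma \ref{lem:replace}(i) allows $t_j\geq1$ for all $j$. Then $t\geq1$ and $\max_ir_i(\phi,p)\leq\max\{1/2,V\}$.

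If $\alpha<1/2$, use Lemma \ref{lem:replace}(ii). Then $t\leq1$, and $t>0$ because $v(q)\neq0$. Since $2V-1<0$, we obtain $\max_ir_i(\phi,p)\leq V$.

This proves both equivalences. Finally, a $2$-rich set contains all degenerate distributions. For such a set and $\alpha=1/2$, \eqref{eq:weak} is equivalent to \eqref{eq:wmr}, and \eqref{eq:strict} is equivalent to its strict version.
\end{proof}

\section{Independence vs.\ interaction}\label{sec:versus}

Proposition \ref{prop:main} applies to Example \ref{ex:entropy} but not to Example \ref{ex:independent}. This section shows how different the two cases are, and how little interaction is needed to single out WMRs.

\subsection{Independent preferences}

Under independence, robustness asks nothing of a neutral rule beyond monotonicity.\footnote{The argument for necessity is the one used to establish strategy-proofness in the online appendix of \citet{nnu2025}.}

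\begin{proposition}
A neutral rule is $P^{\rm ind}$-robust if and only if it is monotone.
\end{proposition}

\begin{proof}
If $\phi$ is not monotone, there exist $i$ and $x_{-i}$ with $\phi(x_i,x_{-i})=-x_i$ for both values of $x_i$. Fix the other votes at $x_{-i}$ and let $x_i$ be uniform. Then $r_i=0$ and $r_j=1/2$ for $j\neq i$.

Conversely, let $\phi$ be monotone, and let $p\in P^{\rm ind}$ have mean $\theta\in[-1,1]^n$. The function $f(\theta)=E_p[\phi(x)]$ is affine and nondecreasing in each coordinate, and $f(0)=0$ by neutrality. Conditioning on $x_i$ gives
\[
v_i(p)=\theta_if(\theta)+(1-\theta_i^2)\,\partial_if(\theta),
\]
where the second term is nonnegative. If $f(\theta)\neq0$, then some $\theta_i$ has the same sign as $f(\theta)$, and $v_i(p)>0$. If $f(\theta)=0$, then $\phi$ is not constant on the subcube that supports $p$. Some $i$ with $|\theta_i|<1$ is then pivotal with positive probability, and again $v_i(p)>0$.
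\end{proof}

For instance, divide nine individuals into three districts of three, and take the majority of the district majorities. This rule is $P^{\rm ind}$-robust. It is not a WMR, because the uniform distribution on the profiles in which alternative $1$ wins with four votes gives everyone responsiveness $4/9$.

\subsection{A family with $n+1$ parameters}

For $a=(a_0,\ldots,a_n)\in\R^{n+1}$, define
\[
p_a(x)\ \propto\ \exp\Big(-\Big(a_0+\sum_{i\in N}a_ix_i\Big)^2\Big),\qquad P^*=\{p_a:a\in\R^{n+1}\}.
\]
These are Ising models whose interaction coefficients are $-2a_ia_j$. They favor profiles at which one linear index of the votes is close to zero. The family has one more parameter than $P^{\rm ind}$.

\begin{proposition}\label{prop:ising}
A rule is $P^*$-robust if and only if it is weakly $P^*$-robust, and if and only if it is a WMR. The same holds for every set of full-support distributions that contains $P^*$, such as the set of all Ising models.
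\end{proposition}

\begin{proof}
If $\phi$ is a WMR with weights $w$ and $p$ has full support, then $w\cdot v(p)=E_p[|w\cdot x|]>0$. So it suffices to show that if $\phi$ is not a WMR, then $v(p_a)\ll0$ for some $a$.

By Proposition \ref{prop:main}, some $q\in\Delta(\X)$ has $v(q)\ll0$. Apply Lemma \ref{lem:slab} to $Y=\{\phi(x)(1,x):x\in\X\}$ and $b=E_q[y]$, and put $H=\{y\in Y:u\cdot y=1\}$. There is a distribution $\mu$ on $H$ whose mean $\bar y$ has its last $n$ coordinates negative. After a small perturbation, we may assume that $\mu$ has full support on $H$.

We next use a standard argument from the theory of exponential families \citep{bn1978}. Let $L=\spn\{y-\bar y:y\in H\}$. For nonzero $h\in L$, the function $h\cdot(y-\bar y)$ on $H$ is not identically zero and has $\mu$-mean zero, so it is positive somewhere. Hence $\sum_{y\in H}e^{h\cdot(y-\bar y)}$ tends to infinity as $\|h\|\to\infty$ in $L$. Let $h$ be a minimizer on $L$. The gradient at $h$ lies in $L$ and is therefore zero. This says that the distribution $\pi(y)\propto e^{h\cdot y}$ on $H$ has mean $\bar y$.

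Now let $a=tu-h/(2t)$. The probability of $y$ under $p_a$ is proportional to
\[
\exp\big(t^2-(a\cdot y)^2\big)=\exp\Big(-t^2\big((u\cdot y)^2-1\big)+(u\cdot y)(h\cdot y)-\frac{(h\cdot y)^2}{4t^2}\Big).
\]
Since $|u\cdot y|>1$ outside $H$, we have $p_a\to\pi$ as $t\to\infty$. Thus $v(p_a)\ll0$ for large $t$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We give two refinements for a neutral rule $\phi$. In this case, $Y=\{\phi(x)x:x\in\X\}=\phi^{-1}(1)$ has no opposite pair, so Lemmas \ref{lem:slab}--\ref{lem:zero} apply without an extra coordinate.

\subsection*{Agreement probabilities}

The agreement probabilities of $p$ are the numbers $p(x_i=x_j)=(1+E_p[x_ix_j])/2$ for $i<j$. For neutral rules, only these need to be unrestricted. Moreover, each of them is needed for the characterization without ties.

\begin{proposition}\label{prop:agree}
Suppose that every $q\in\Delta(\X)$ has the same agreement probabilities as some $p\in P$. Then a neutral rule is $P$-robust if and only if it is a WMR without ties, and it is weakly $P$-robust if and only if it is a WMR. For every $n\geq6$, the first equivalence can fail if one pair is omitted from the hypothesis.
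\end{proposition}

\begin{proof}
Let $q\in\Delta(\X)$. By Lemma \ref{lem:ray} or Lemma \ref{lem:zero}, $v(q)=tE_\mu[y]$ for some $t>0$ and some distribution $\mu$ on a simplicial face of $Y\subseteq\X$. Let $p\in P$ have the same agreement probabilities as $\mu$. Under $p$, the vector $\phi(x)x$ has the same second moments as $\mu$, so it has distribution $\mu$ by (F2). Hence $v(q)=t\,v(p)$. Each robustness criterion is therefore the same for $P$ as for $\Delta(\X)$, and Proposition \ref{prop:main} applies. The last statement is proved in Appendix \ref{app:agree}.
\end{proof}

\subsection*{Alternatives that always lose}

The next result strengthens Theorem 1.2(b) of \citet{hkm2006}, which is the case of monotone $\phi$ and $P=\Delta(\X)$.

\begin{proposition}
Let $P$ be $2$-rich, and let $\phi$ be a neutral rule that is not a WMR. Then some $p\in P$ satisfies $p(x_i=1)>1/2$ for all $i\in N$ and $p(\phi(x)=1)=0$.
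\end{proposition}

\begin{proof}
By Proposition \ref{prop:main} and Lemma \ref{lem:ray}, there is a distribution $\mu$ on a linearly independent simplicial face $F$ of $Y$ with $E_\mu[y]\ll0$. The distribution $q$ defined by $q(-y)=\mu(y)$ for $y\in F$ has both required properties. Let $p\in P$ have the same $2$-marginals as $q$. By (F2), $p(y)+p(-y)=\mu(y)$ for all $y\in Y$. Equality of means and linear independence of $F$ give $p(y)-p(-y)=-\mu(y)$ for all $y\in F$. Hence $p=q$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The robustness argument for WMRs does not need a planner who considers all distributions possible. It is enough that the planner leaves pairwise marginals unrestricted, whatever he or she believes about higher-order dependence. For a general threshold, the weighted-average characterization requires marginals of order exactly two at or above one-half and exactly three below it. Thus one-half, which \citet{nnu2025} obtain by comparing a rule with its inverse, is also the lowest threshold at which pairs of individuals suffice.

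\appendix
\bigskip
\begin{center}\Large\bf Appendix\end{center}

\section{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}

In Part (1), the set $P$ contains all degenerate distributions, so \eqref{eq:weak} would extend by linearity to all of $\Delta(\X)$. To rule out \eqref{eq:weak}, it therefore suffices to find $q\in\Delta(\X)$ with $r_i(\phi,q)<\alpha$ for all $i$.

\subsection*{Part (1) with $\alpha\geq1/2$}

Let $n=3$ and $\phi(x)=\min_ix_i$. As in Example 2 of \citet{nnu2025}, the uniform distribution on the profiles with exactly one vote for $-1$ gives everyone responsiveness $1/3$.

Let $P$ consist of the distributions whose support is totally ordered coordinatewise. This set is $1$-rich: given $q$, draw $U$ uniformly from $[0,1]$ and set $x_i=1$ if and only if $U\leq q(x_i=1)$. Let $p\in P$. If $p$ is concentrated on $(1,1,1)$, everyone has responsiveness one. Otherwise, take the largest profile other than $(1,1,1)$ in the support. An individual who votes $-1$ there has responsiveness one. Hence $\phi$ is $(P,\alpha)$-robust.

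\subsection*{Part (1) with $\alpha<1/2$}

Choose a rational $\beta\in(0,\alpha)$ so close to $\alpha$ that $\beta+\beta^2(1-2\beta)/18>\alpha$. Put
\[
\gamma=\frac{\beta}{2(1-\beta)}\in\Big(\frac\beta2,\frac12\Big),\qquad\eta=\frac{\beta(1-2\beta)}9.
\]
Choose a positive integer $m$ such that $\gamma m$ is an integer. Divide $n=7m$ individuals into seven groups of size $m$, named $G_0$ and $G_j^+,G_j^-$ for $j=1,2,3$. Let $w\in\Delta(N)$ give total weight $1-2\beta$ to $G_0$ and $\beta/3$ to each other group, shared equally within groups.

For $t\in\{-1,1\}^3$, let $x^t$ be the profile at which $G_0$ votes $-1$ and $G_j^\pm$ votes $\pm t_j$. A profile is of \emph{type I} if it equals $x^t$ with $t_1t_2t_3=1$. It is of \emph{type II} if the fraction voting $1$ is $2\gamma$ in $G_0$ and $\gamma$ in each other group. Let $\phi=1$ at profiles of either type, and let $\phi$ follow a WMR with weights $w$ elsewhere.

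Let $q$ spread probability $\beta$ uniformly over type I and $1-\beta$ uniformly over type II. Responsiveness is $2\gamma(1-\beta)=\beta$ in $G_0$ and $\beta/2+\gamma(1-\beta)=\beta$ in the other groups. This rules out \eqref{eq:weak}.

Let $P$ consist of the distributions that vanish at one or more of the four type I profiles. The uniform distributions on $\{x^t:t_1t_2t_3=1\}$ and on $\{x^t:t_1t_2t_3=-1\}$ have the same $2$-marginals, because any two coordinates of $t$ are independent and uniform under both. Given any distribution, we may therefore subtract its smallest type I probability from each profile in the first set and add it to each profile in the second. Hence $P$ is $2$-rich.

It remains to prove robustness. Let $p\in P$ with $p(x^s)=0$, where $s_1s_2s_3=1$. Let $\rho_0(x)$ and $\rho_j^\pm(x)$ be the fractions of the groups that agree with $\phi(x)$, and define
\begin{align*}
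W&=(1-2\beta)\rho_0+\frac\beta3\sum_{j=1}^3(\rho_j^++\rho_j^-),\\
h&=\rho_0-\frac16\sum_{j=1}^3(\rho_j^++\rho_j^-)-\sum_{j=1}^3s_j(\rho_j^+-\rho_j^-).
\end{align*}
The coefficients of the seven fractions in $W+\eta h$ sum to one, and they are positive because $7\eta/6<\beta/3$. Thus $E_p[W+\eta h]$ is a weighted average of responsiveness. There are three kinds of profiles in the support of $p$.
\begin{itemize}
\item At a type I profile $x^t$ with $t\neq s$, we have $s\cdot t=-1$, so $W=\beta$ and $h=1/2$.
\item At a type II profile, $W=2\gamma(1-\beta)=\beta$ and $h=\gamma$.
\item At a profile of neither type, $W\geq1/2\geq\beta+9\eta$ and $h\geq-4$.
\end{itemize}
In each case $W+\eta h\geq\beta+\eta\gamma$. Therefore $\max_ir_i(\phi,p)\geq\beta+\eta\beta/2>\alpha$.

\subsection*{Part (2)}

Let $x'=(-1,1,z)$ and $x''=(1,-1,z)$, where $z=(-1,1,\ldots,1)\in\{-1,1\}^{n-2}$. Define $\phi(x)=1$ if and only if $x_3=1$, or $x_1=x_2=1$, or $x\in\{x',x''\}$. Let
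\[
P=\{p\in\Delta(\X):p(x')\,p(x'')=0\}.
\]
Given $q$, subtract $\min\{q(x'),q(x'')\}$ from each of $x'$ and $x''$, and add it to each of $(1,1,z)$ and $(-1,-1,z)$. The result lies in $P$ and has the same marginals as $q$ on $N\setminus\{1\}$ and on $N\setminus\{2\}$.

We have $\phi(x)(x_1+x_3)\geq0$ for all $x\neq x'$, and $\phi(x)(x_2+x_3)\geq0$ for all $x\neq x''$. So each $p\in P$ satisfies $v_1(p)+v_3(p)\geq0$ or $v_2(p)+v_3(p)\geq0$. Hence $\phi$ is weakly $P$-robust.

Suppose that $w\in\Delta(N)$ satisfies \eqref{eq:wmr}, and put $\omega=\sum_{i\geq4}w_i$. Alternative $1$ wins when its supporters are exactly $\{3\}$ and when they are exactly $\{1,2\}$. Thus $w_3\geq w_1+w_2+\omega$ and $w_1+w_2\geq w_3+\omega$, which give $\omega=0$ and $w_3=1/2$. Adding \eqref{eq:wmr} at $x'$ and $x''$ gives $\omega\geq w_3$, a contradiction. \qed

\section{Omitting one agreement probability}\label{app:agree}

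We prove the last statement of Proposition \ref{prop:agree}. Let $m=n-5\geq1$, and take the unnormalized weights $w=(4m,4m,2m,2m,m,1,\ldots,1)$. If $w\cdot x=0$, comparison of magnitudes gives in turn $x_2=-x_1$, $x_4=-x_3$, and $x_6=\cdots=x_n=-x_5$. So the ties are the eight profiles
\[
x^t=(t_1,-t_1,t_2,-t_2,t_3,-t_3,\ldots,-t_3),\qquad t\in\{-1,1\}^3.
\]
Let $\phi$ be the WMR with weights $w$ and $\phi(x^t)=t_1t_2t_3$. This rule is neutral. The uniform distribution on the ties has $v=0$, so $\phi$ is not a WMR without ties.

Put $x'=x^{(-1,1,1)}$ and $x''=x^{(1,1,1)}$. Let $P$ consist of the distributions that vanish on $\{x',-x'\}$ or on $\{x'',-x''\}$. Given $q$, move the probability of $-x'$ to $x'$ and that of $-x''$ to $x''$. This changes no agreement probability. The profiles $x'$ and $x''$ have the form $(-1,1,z)$ and $(1,-1,z)$, so we can then apply the transfer used in Part (2) of Appendix \ref{app:sharp}. The result is a member of $P$ with the same agreement probabilities as $q$ for all pairs other than $\{1,2\}$.

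At a tie, $\phi(x)x$ is one of the four vectors $x^t$ with $t_1t_2t_3=1$. Any three of these are linearly independent, and at most three occur under a given $p\in P$. Choose $h\in\R^n$ whose inner product with each vector that occurs is one. For small $\varepsilon>0$, the weights $w+\varepsilon h$ are positive and $\phi(x)\,(w+\varepsilon h)\cdot x>0$ on the support of $p$. Hence $v_i(p)>0$ for some $i$, and $\phi$ is $P$-robust. \qed

\end{document}
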